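\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\std}{\xi_{std}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\del}{\partial}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Cabling and contact structures]
{An elementary proof of Hedden's theorem on cabling and contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden used knot Floer homology to identify the contact structure supported by a
cable of a fibered knot in $S^3$. We give a short, direct proof of his theorem.
One explicit vector field is transverse to the pages of both the knot and its
cable, and this settles positive cables and computes the Hopf invariant of
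negative ones. Overtwistedness follows by constructing a transverse unknot with
self-linking number $2p-3$.
\end{abstract}
\keywords{contact structure, fibered knot, cable knot, Hopf invariant}

\maketitle

\section{Introduction}

Every fibered knot $K\subset S^3$ supports a contact structure $\xi_K$. Its
existence is due to Thurston and Winkelnkemper \cite{TW}, and its uniqueness up
to isotopy to Giroux \cite{Giroux}. For coprime integers $p>0$ and $q\neq 0$, let
$K_{p,q}$ be the curve on the boundary of a tubular neighborhood of $K$ that runs
$p$ times along the Seifert longitude and $q$ times along the meridian. This
\emph{cable} is again fibered, and the subject of this note is the comparison of
$\xi_{K_{p,q}}$ with $\xi_K$.

The answer is phrased in terms of Eliashberg's classification \cite{El89,El92}.
Up to isotopy, $S^3$ carries exactly one tight contact structure, $\std$, and for
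each $i\in\Z$ exactly one overtwisted contact structure $\xi_i$ with Hopf
invariant $h(\xi_i)=i$. The Hopf invariant vanishes on $\std$ and is additive
under connected sum.

\begin{thm}[Hedden, Theorem 1.2 of \cite{Hedden}]\label{thm:main}
Suppose $K\subset S^3$ is fibered and has genus $g$, and put $m=(1-p)(2g-q-1)$.
\begin{enumerate}
\item For $q>0$, the structures $\xi_{K_{p,q}}$ and $\xi_K$ are isotopic.
\item For $q<0$, the structure $\xi_{K_{p,q}}$ is isotopic to $\xi_K\#\xi_m$,
where the second summand is omitted if $m=0$.
\end{enumerate}
Thus, apart from the case $m=0$ of \emph{(2)}, the cable supports $\std$ exactly
when $K$ does and $q>0$.
\end{thm}

\begin{remark}\label{rem:trivial}
For $q<0$ we have $m=0$ only if $p=1$, or if $K$ is the unknot and $q=-1$. Then
$K_{p,q}$ is isotopic to $K$ and there is nothing to prove. These trivial
cablings are not singled out in \cite{Hedden}, but they have to be, because
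$\xi_0$ is overtwisted. The same exceptions appear in Corollary 1.12 of
\cite{BEV}.
\end{remark}

Hedden's proof rests on the Ozsv\'ath--Szab\'o contact invariant, on two earlier
papers about the knot Floer homology of cables, on the detection of tightness by
the invariant $\tau$, and on Torisu's theorem about Murasugi sums. Baker, Etnyre
and Van Horn-Morris \cite{BEV} extended the result to rational open books in all
three-manifolds. Their treatment of negative cables involves Lutz twists and the
theory of contact structures on solid tori with convex boundary. Parts of the
theorem are known by other means. As Hedden points out, the Hopf invariant of a
cable can be extracted from work of Neumann and Rudolph \cite{NR}. Ishikawa
\cite{Ishikawa} decides tightness with explicit contact forms, although his
cabling theorem leaves out the case in which $\xi_K$ is tight and $q=-1$.
Overtwistedness also follows by computing the fractional Dehn twist coefficient
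of the cable (see \cite{KR}) and applying the right-veering criterion of Honda,
Kazez and Mati\'c \cite{HKM}. Ito and Kawamuro \cite{IK} reproved that criterion
by constructing a transverse overtwisted disk with open book foliations.

The proof below uses none of these results. Beyond the facts above, which are
needed to state the theorem, its only input from contact topology is Bennequin's
inequality for the unknot \cite{Bennequin}: \emph{a transverse unknot in
$(S^3,\std)$ has self-linking number at most $-1$.}

The idea is to follow the vector field $X=\frac pq\del_\theta+\del_\ph$, where
$\theta$ and $\ph$ are the longitudinal and meridional angles about $K$. It is
positively transverse to the pages of both $K$ and $K_{p,q}$. When $q>0$ it runs
forward along both bindings, and one contact form serves both open books. When
$q<0$ it runs backward along both. Turning it around along a binding changes its
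Hopf invariant by the Euler characteristic of the page, so $m$ is simply
$2g(K)-2g(K_{p,q})$. Finally, if $q<0$ and $g>0$, a large disk in the universal
cover of the page of $K$ produces a transverse unknot with self-linking number
$2p-3$.

Several ingredients are borrowed. The model for the fibration of a cable is
classical (see \cite{EN}), and Lemma \ref{lem:TW} is the Thurston--Winkelnkemper
construction. Reeb fields tangent to Seifert fibers are the main tool of
\cite{Ishikawa}, and the argument for $q>0$ is a short version of that idea; see
also \cite{BEV}. Lemma \ref{lem:flip} is a form of Rudolph's mirror formula
\cite{Rudolph}, and also of the formula for the effect of a Lutz twist on a plane
field (see Chapter 4 of \cite{Geiges}). Proofs of all these are included. What I
have not seen elsewhere is the use of one backward field for both open books, and
the unknot of Section \ref{sec:ot}, which treats all $q<0$ at once.

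\section{Proof of Theorem \ref{thm:main}}

We first build the model and deal with positive cables. For negative cables we
then compute the Hopf invariant and prove overtwistedness. Throughout,
$L=K_{p,q}$.

\subsection{Contact forms and the fibration of a cable}

Let $J$ be a fibered knot with fibration $\pi_J:S^3-J\to\R/2\pi\Z$. A \emph{tube}
about $J$ is a tubular neighborhood with coordinates $(\theta,z=re^{i\ph})$ in
which $\pi_J=\ph$ and $\vol=d\theta\wedge r\,dr\wedge d\ph$ is positive. The knot
is oriented by $\theta$. Call a $1$-form $\lambda$ on $S^3$ \emph{adapted} to $J$
if
$$\lambda>0\ \text{ on } J\qquad\text{and}\qquad
d\pi_J\wedge d\lambda>0\ \text{ on } S^3-J.$$
By definition, $\xi_J$ is the kernel of any positive contact form adapted to $J$.

\begin{lem}\label{lem:TW}
Let $\lambda$ be adapted to $J$, and let $U$ be a tube on which
$\lambda(\del_\theta)>0$. Let $u(r)\geq0$ be smooth, nondecreasing, and equal to
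$1$ near $\del U$ and outside $U$. Assume either that $u=r^2$ near $J$, or that
$u$ vanishes exactly on a smaller closed tube on which
$\lambda\wedge d\lambda>0$. Then for large $C$, the form
$\alpha=\lambda+Cu\,d\pi_J$ is a positive contact form adapted to $J$.
\end{lem}

\begin{proof}
The forms $\alpha$ and $\lambda$ agree on $J$ and on each page, so $\alpha$ is
adapted. Also
$$\alpha\wedge d\alpha=\lambda\wedge d\lambda
+C\,\big(u\,d\pi_J\wedge d\lambda+\lambda\wedge du\wedge d\pi_J\big).$$
Both terms in the bracket are nonnegative. The first is positive where $u>0$, and
the second is positive on $J$ if $u=r^2$ near $J$. So $\lambda\wedge d\lambda>0$
wherever the bracket vanishes, and the lemma follows by compactness.
\end{proof}

Fix a tube about $K$, scaled so that its interior contains $N=\{r\leq2\}$. Let
$E$ be the closure of $S^3-N$, and let $F=\pi_K^{-1}(0)\cap E$. Choose a cutoff
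$\rho(r)\in[0,1]$ that is $1$ for $r\leq 3/2$ and $0$ near $r=2$. On $N$ define
\begin{equation}\label{eq:model}
f=z^p-\rho(r)e^{iq\theta},\qquad
X=\tfrac pq\,\del_\theta+\del_\ph,\qquad
\lambda=(10-r^2)\,d\theta+\tfrac pq\,r^2d\ph .
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:calc}
Xf=ipf,\qquad d\lambda=2\,i_X\vol,\qquad \lambda(X)=10p/q .
\end{equation}
The zero set of $f$ is $\{z^p=e^{iq\theta}\}=L$. Put $\pi_L=\arg f$ on $N-L$ and
$\pi_L=p\,\pi_K$ on $E$. By \eqref{eq:calc} we have $d\pi_L(X)=p$, so $\pi_L$ is
a submersion. Near $L$ the function $f$ is holomorphic in $z$ with simple zeros,
so $(\theta/p,f)$ are tube coordinates about $L$. Hence $\pi_L$ is the fibration
of the cable, and $L$ is oriented by increasing $\theta$.

We now extend $X$ and $\lambda$ over $E$. For $X$, take any extension with
$d\pi_K(X)=1$. For $\lambda$, build $F$ from one $0$-handle and $2g$ Weinstein
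$1$-handles \cite{Weinstein}. This gives a $1$-form $\beta$ on $F$ with
$d\beta>0$ that is positive on $\del F$ and on the boundary of the $0$-handle.
After scaling $\beta$ and reparametrizing a collar, we have
$\beta=(10-r^2)d\theta$ near $\del F$. Let $V$ be a vector field on $E$ with
$d\pi_K(V)=1$ and $V=\del_\ph$ near $\del E$. Its flow $\Phi_s$ presents $E$ as a
quotient of $F\times[0,2\pi]$, and $\Phi_{2\pi}$ is the identity near $\del F$.
In these terms set
$$\lambda=(1-b(s))\,\beta+b(s)\,\Phi_{2\pi}^*\beta+k\,ds .$$
Here $b(s)\in[0,1]$ is $0$ near $s=0$ and $1$ near $s=2\pi$, and $k$ is any
function on $E$ equal to $\frac pq r^2$ near $\del E$. This matches
\eqref{eq:model}, restricts to $\beta$ on $F$, and has $d\pi_K\wedge d\lambda>0$.

\begin{prop}\label{prop:both}
The form $\lambda$ is adapted to both $K$ and $L$. The field $X$ is positively
transverse to the pages of both. It is tangent to both knots, pointing forward if
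$q>0$ and backward if $q<0$.
\end{prop}

\begin{proof}
The claims about $X$ follow from $d\pi_K(X)=1$, $d\pi_L(X)=p$, $Xf=ipf$ and
$d\theta(X)=p/q$. By \eqref{eq:calc}, $\lambda$ restricts to $10\,d\theta$ on
both knots, and $d\lambda$ is positive on both families of pages in $N$. On $E$
we have $d\pi_L=p\,d\pi_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $q>0$]
On $N$ we have $\lambda\wedge d\lambda=(20p/q)\vol>0$. Apply Lemma \ref{lem:TW}
to $K$, with $U$ slightly larger than $N$ and $u$ vanishing exactly on $N$. The
resulting contact form is adapted to $K$. It is also adapted to $L$, because it
equals $\lambda$ on $N$, while $d\pi_L=p\,d\pi_K$ on $E$. Its kernel is therefore
both $\xi_K$ and $\xi_L$.
\end{proof}

\subsection{The Hopf invariant of a negative cable}

\begin{thm}\label{thm:hopf}
If $q<0$, then $h(\xi_L)-h(\xi_K)=2g(K)-2g(L)=m$.
\end{thm}

We recall the definition of $h$. A global frame of $TS^3$ turns a nowhere zero
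vector field $Y$ into a map $S^3\to S^2$, whose Hopf invariant is the linking
number of two regular fibers. We write $h(Y)$ for this number when the third
vector of the frame is a Reeb field of $\std$. If the third vector is instead
$Y'$, the number is $h(Y)-h(Y')$. The Hopf invariant of a contact structure is
that of its Reeb field. (With this sign convention the left-handed trefoil has
$h=-2$, as in \cite{Hedden}.)

Call a vector field \emph{forward} for $J$ if it is positively transverse to the
pages and positively tangent to $J$. Call it \emph{backward} if it is positively
transverse to the pages and negatively tangent to $J$. Each class is a convex set
of nowhere zero fields, so $h$ is constant on each. The Reeb field $R$ of an
adapted contact form $\alpha$ is forward: it is positively transverse to the
pages, hence tangent to $J$ by continuity, and $\alpha(R)=1$ fixes the direction.
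So every forward field has Hopf invariant $h(\xi_J)$.

Here and below we use the Poincar\'e--Hopf theorem in the following form.
\begin{itemize}
\item[(PH)] Along the boundary of a compact oriented surface $S$, a nowhere zero
vector field on $S$ makes $-\chi(S)$ turns relative to any field transverse to
$\del S$.
\end{itemize}

\begin{lem}\label{lem:flip}
A backward field for $J$ has Hopf invariant $h(\xi_J)+2g(J)-1$.
\end{lem}

\begin{proof}
It suffices to compare one forward field $Y_+$ with one backward field $Y_-$.
Take $Y_\pm=\del_\ph\pm\kappa(r)\del_\theta$ in a tube, where $\kappa$ is a bump
function equal to $1$ near $r=0$, and take $Y_+=Y_-$ outside the tube. Write
$Y_-$ in a global frame $(\sigma,\sigma',Y_+)$. It points in the direction $-Y_+$
exactly on $J$, since elsewhere both fields increase $\pi_J$. Near $J$ we have
$Y_-\equiv2\del_\ph$ modulo $Y_+$, and the derivative of $\del_\ph$ normal to $J$
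is a quarter turn. So $J$ is a regular fiber, and a nearby fiber is isotopic, in
the complement of $J$, to the push-off of $J$ along $\sigma$.

Projecting $\sigma$ along $Y_+$ gives a nowhere zero vector field on an open
page. By (PH), it makes $2g(J)-1$ turns relative to $\del_r$ along a longitude
close to $J$. As $\del_r$ gives the Seifert framing, the push-off has linking
number $2g(J)-1$ with $J$. This number is $h(Y_-)-h(Y_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
The field $X$ is backward for both $K$ and $L$, so
$$h(\xi_K)+2g(K)-1=h(X)=h(\xi_L)+2g(L)-1.$$
The classical formula $2g(L)=2pg+(p-1)(|q|-1)$ for the genus of a cable
\cite{Schubert} gives $2g(K)-2g(L)=m$.
\end{proof}

\subsection{Overtwistedness of negative cables}\label{sec:ot}

\begin{thm}\label{thm:unknot}
If $q<0$ and $g\geq1$, then $\xi_L$ contains a transverse unknot with
self-linking number $2p-3$.
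\end{thm}

Apply Lemma \ref{lem:TW} to $L$, using a thin tube inside $N$ and the first
choice of $u$. We get a contact form $\alpha$ for $\xi=\xi_L$ that equals
$\lambda+Cp\,d\pi_K$ on $E$. Let $R$ be its Reeb field, and let $\sigma$ be a
nowhere zero section of $\xi$ over $S^3$. Let $P$ be the field of oriented planes
tangent to the pages of $L$. Away from $L$ we identify $P$ with $\xi$ by
projecting along $R$, which preserves orientation. For nowhere zero sections
$a,a'$ of this bundle along a closed curve $c$, let $w_c(a,a')$ be the number of
turns of $a$ relative to $a'$. The self-linking number of a positively transverse
knot $T$ is $\slk(T)=w_T(\sigma,v')$, where $v'$ is a section of $\xi|_T$ giving
the Seifert framing.

Let $D=\{\theta=0\}\subset N$, and let $\mu=\del D$ be the meridian of $K$,
oriented by $\ph$. Our unknot will be isotopic in $E$ to $-\mu$, so we begin with
a count along $\mu$.

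\begin{lem}\label{lem:meridian}
If $q<0$, then $w_\mu(\sigma,\del_r)=1-2p$.
\end{lem}

\begin{proof}
For small $\epsilon$, the set $D\cap\{|f|\leq\epsilon\}$ consists of disks
$D_1,\dots,D_p$ about the points of $D\cap L$. Let $D_0$ be the closure of the
rest of $D$. The pages cut $D$ in curves transverse to $\del D_0$. Let $\nu$ be a
nonzero field along $\del D_0$ tangent to these curves, with $\nu=\del_r$ on
$\mu$.

For $j\geq1$ the field $R$ is positively transverse to $D_j$, since it is
positively tangent to $L$. Projecting $\sigma$ to $D_j$ along $R$ and using (PH),
we get $w_{\del D_j}(\sigma,\nu)=-1$. Over $D_0$, the field $X$ is positively
transverse to $P$ and, because $q<0$, negatively transverse to $D$. So projection
along $X$ is an orientation \emph{reversing} isomorphism $P\to TD_0$, and it
fixes $\nu$. Now (PH) gives
$$w_\mu(\sigma,\nu)-\sum_{j=1}^p w_{\del D_j}(\sigma,\nu)=+\chi(D_0)=1-p.\qedhere$$
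\end{proof}

A positively transverse curve can cross the pages backward, provided that it
moves quickly enough along them in a direction where $\alpha>0$. The next lemma
provides room for a full backward turn. It is the only place where $g\geq1$ is
used. Let $\Delta\subset\C$ be the closed unit disk.

\begin{lem}\label{lem:disk}
If $g\geq1$, then for every $n\geq1$ there is an orientation preserving immersion
$\iota:\Delta\to F$ whose boundary curve $\gamma(t)=\iota(e^{2\pi it})$ has
$\beta(\dot\gamma)>0$ everywhere, and runs along $\del F$ with $\theta=4\pi nt$
for $t\in[\frac12,1]$.
\end{lem}

\begin{proof}
The universal cover $\widetilde F$ consists of $0$-handles joined by $1$-handles
in the pattern of a tree. Since $g\geq1$, the loop that goes $n$ times around
$\del F$ lifts to an embedded arc in $\del\widetilde F$. The handles of a large
finite subtree form a disk that contains a neighborhood of this arc. The boundary
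of the disk is made of arcs of $\del\widetilde F$ and arcs of boundaries of
$0$-handles, so the lift of $\beta$ is positive on it. This remains true after
rounding any corners. Parametrize the disk suitably by $\Delta$ and project it
to $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknot}]
On $\del N$ we have $\alpha(\del_\theta)=6$, and $\alpha(\del_\ph)$ is a constant
$A$. Take $\iota$ and $\gamma$ from Lemma \ref{lem:disk} with $3n>|A|$, and set
$$T(t)=\Phi_{-s(t)}(\gamma(t)),\qquad 0\leq t\leq1 .$$
Here $s(0)=0$ and $s(1)=2\pi$, and $\dot s$ is a smooth $1$-periodic function
with values in $(0,8\pi]$ that is very small on $[0,\frac12]$. The curve closes
up smoothly because $\Phi_{2\pi}$ is the identity near $\gamma(0)\in\del F$.

\smallskip
\emph{$T$ is transverse.} We have $\dot T=\tau-\dot s\,V$, where
$\tau=(\Phi_{-s})_*\dot\gamma\in P$. On $[\frac12,1]$ we get
$\alpha(\tau)=24\pi n$ and $\alpha(\dot T)=24\pi n-\dot sA>0$. On $[0,\frac12]$
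both $s$ and $\dot s$ are as small as we like, so $\alpha(\tau)$ and
$\alpha(\dot T)$ are uniformly close to $\beta(\dot\gamma)>0$. Thus
$\alpha(\tau)>0$ and $\alpha(\dot T)>0$ everywhere.

\smallskip
\emph{$T$ is unknotted.} Contract $\del\Delta$ to the point $1$, and consider the
closed curves
$$T_x(t)=\Phi_{-s(t)}\,\iota\big((1-x)e^{2\pi it}+x\big),\qquad 0\leq x\leq1 .$$
Each meets every page of $K$ once, transversely, and so is embedded. They form an
isotopy in $E$ from $T_0=T$ to $T_1=-\mu$.

\smallskip
\emph{The self-linking number.} Take the constant vector field on $\Delta$ that
$\iota$ sends to $\del_r$ at the point $1$. Its image under
$\Phi_{-s(t)}\circ\iota$ is a section $v$ of $P$ along each $T_x$. Along $-\mu$
it is $\del_r$, which is the Seifert framing. Hence $v$ is the Seifert framing of
$T$, and by Lemma \ref{lem:meridian}
$$w_T(\sigma,v)=w_{-\mu}(\sigma,\del_r)=2p-1 .$$
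Since $\alpha(\tau)>0$, the planes $P$ and $\xi$ meet along $T$ in a line
transverse to $\tau$. Let $Z$ be a field spanning this line. The tangent to
$\del\Delta$ turns once relative to a constant field, so
$w_T(Z,v)=w_T(\tau,v)=1$.

The vector $\dot T$ is negatively transverse to $P$ and positively transverse to
$\xi$. So projection along $\dot T$ is an orientation \emph{reversing}
isomorphism $P\to\xi$. It fixes $Z$, and it carries $v$ to a section $v'$ of
$\xi$ that still gives the Seifert framing. Therefore $w_T(Z,v')=-1$, and
$$\slk(T)=w_T(\sigma,v)+w_T(v,Z)+w_T(Z,v')=(2p-1)-1-1=2p-3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $q<0$]
By Remark \ref{rem:trivial} we may assume $m\neq0$, and hence $p\geq2$. If
$g\geq1$, the unknot of Theorem \ref{thm:unknot} violates Bennequin's inequality.
If $g=0$, then $\xi_K=\std$, and Theorem \ref{thm:hopf} gives
$h(\xi_L)=m\neq0$. In either case $\xi_L$ is not isotopic to $\std$, so it is
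overtwisted. The structure $\xi_K\#\xi_m$ is overtwisted as well, and by Theorem
\ref{thm:hopf} the two have the same Hopf invariant. By Eliashberg's
classification they are isotopic.
\end{proof}

\end{document}
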